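\documentclass[oneside,english]{amsart}
\usepackage{geometry,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Sharp canonical dimension estimates]{Sharp canonical dimension estimates for odd orthogonal and symplectic $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen, for every prime $p$, the lower bound of Ardakov-Wadsley and Ardakov-Johansson for the canonical dimension of admissible Banach representations of semisimple $p$-adic Lie groups. For every form of $SO_{2n+1}$, $n\geq4$, over an extension of $\Qp$ of degree $f$, the least non-zero dimension is exactly $f(2n-1)$. For a form of $Sp_{2n}$ it is $fn$ or $f(2n-1)$, according to a parity rule. We also remove the restriction on $p$ from the estimate for locally analytic representations.
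\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the constant in \cite[Theorem A]{AW} and \cite[Theorem 1]{AJ}. Let $G$ be a compact $p$-adic analytic group with Lie algebra $\mc L(G)$, and let $KG$ be its Iwasawa algebra over a finite extension $K$ of $\Qp$. The finitely generated $KG$-modules are the duals of the admissible Banach representations of $G$. The canonical dimension $d(M)$ of such a module is positive precisely when $M$ is infinite dimensional over $K$. If $\mc L(G)$ is semisimple and $p$ is odd and very good, the theorems just quoted say that a positive $d(M)$ is at least $r$, where $2r$ is the least dimension of a non-zero coadjoint orbit over $\overline{\mb Q}_p$. Whether this is best possible was left open in \cite{AW}.

We replace $r$ by a number that depends on the $\Qp$-form. A simple $\Qp$-Lie algebra $\mf s$ is absolutely simple over a finite extension $F$ of $\Qp$; put $f=[F:\Qp]$. We single out two kinds of $\mf s$:
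\begin{itemize}
\item[(B)] $\mf s$ is of type $B_n$ with $n\geq4$;
\item[(C)] $\mf s$ is of type $C_n$ with $n\geq2$, and is either split over $F$ with $f$ odd, or non-split with $f$ even.
\end{itemize}
Here $r=2n-2$ and $r=n$ respectively. Define
\[
\delta(\mf s)=\begin{cases}f(2n-1)&\text{if $\mf s$ is of kind (B) or (C)},\\ fr&\text{otherwise.}\end{cases}
\]
For semisimple $\mf g$, let $\delta(\mf g)$ be the minimum of $\delta$ over the simple factors.

\begin{thm}\label{main}
Let $p$ be any prime and let $G$ be a compact $p$-adic analytic group with $\mc L(G)$ semisimple. Every finitely generated $KG$-module $M$ of infinite $K$-dimension satisfies $d(M)\geq\delta(\mc L(G))$.
\end{thm}

\begin{thm}\label{sharp}
Suppose that $\mc L(G)$ is any form over $F$ of type $B_n$ with $n\geq4$ or of type $C_n$ with $n\geq 2$, or is $\mf{sl}_n(F)$. Then the bound of Theorem \ref{main} is attained, for every $p$ and every $K$.
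\end{thm}

For example, the least non-zero canonical dimension for $SO_9(\Zp)$ is $7$, whereas $r=6$. The bound is optimal in every case where it exceeds $fr$. We do not decide whether it is attained for $B_3$, for $D_n$, for the exceptional types, or for non-split groups of type $A$.

The factor $f$ has been seen before in special cases. Timmins \cite{Ti} excluded modules of dimension one, even modulo $p$, for split groups over $F\neq\Qp$. For $p\geq3$, Zhao \cite{Zh} proved that infinite dimensional admissible Banach representations of $GL_2(F)$ or its inner form with an infinitesimal character have dimension $f$; the upper bound there is due to Sorgdrager \cite{So}.

Here is an outline of the proof. We first show that each point of the characteristic variety of $M$ modulo $p$ comes from a section $\chi$ of $\mc L(G)^*\otimes\cO(1)$ on the Fargues-Fontaine curve, whose generic coadjoint orbit has dimension at most $2d(M)$. This is a quantitative statement about invariant ideals in power series rings, in the tradition of \cite{Ch} and \cite{AWZ}, and it gives the bound $fr$. For kind (C) there are too few sections with values in the minimal orbit. For kind (B) there are enough of them, and the obstruction is of a different nature. We show that the characteristic variety must pass through a singular point of the space of such sections. At that point we form a Jacquet module in the manner of Casselman \cite{Ca}, twisted by a character of large finite order. It lies in a parabolic category $\mc O$ which has no modules of minimal size. This part is modelled on the theorem of Howe and Vogan that $SO(a,b)$ has no minimal representation when $a,b\geq4$ and $a+b$ is odd \cite{Vo}.

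For distribution algebras we prove \cite[Theorem 9.9]{Sch} and \cite[Theorem 2]{AJ} with no hypothesis on $p$. The argument is independent of the above and uses no localisation theory.

\begin{thm}\label{dist}
Let $p$ be any prime, let $L\subseteq K$ be finite extensions of $\Qp$, and let $G$ be a locally $L$-analytic group with semisimple Lie algebra. A coadmissible $D(G,K)$-module of positive canonical dimension has canonical dimension at least $r$.
\end{thm}

Section \ref{curve} sets up the language of characters and proves an interpolation estimate, which is applied to characteristic varieties in Section \ref{char}. Section \ref{minimal} studies the minimal orbit. Theorems \ref{main}, \ref{sharp} and \ref{dist} are proved in Sections \ref{iwasawa}, \ref{examples} and \ref{distribution}.

\section{Characters and the Fargues-Fontaine curve}\label{curve}

The letter $C$ denotes an algebraically closed field of characteristic $p$, complete for a valuation $v$ with value group $\mb R$. We use the following facts from \cite{FF} about the associated curve $\mc X$. For $F/\Qp$ of degree $f$, the curve $\mc X_F=\mc X\otimes F$ is integral, with $H^0(\cO)=F$ and $H^1(\cO)=0$. We write $\mc K_F$ for its function field. Vector bundles on it are sums of the stable bundles $\cO(\lambda)$, which are globally generated for $\lambda\geq0$. The pullback of $\cO_{\mc X}(1)$ is $\cO(f)$.

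The $\Qp$-Banach space $U=H^0(\mc X,\cO(1))$ lies in a domain $B$, and $a\mapsto\log[1+a]$ is a bijection $\mf m_C\to U$. Let $T$ be its inverse and put $v(u)=v(T(u))$. Thus $1+T$ is a homomorphism and $v(pu)=pv(u)$. There is a multiplicative Gauss norm on $B$ with
\begin{equation}\label{gauss}
\log_p|u|=\max_{i\in\mb Z}\,(i-p^iv(u))\qquad(u\in U).
\end{equation}
A non-zero $u\in U$ has one zero, with residue field an untilt $C^\sharp$. Evaluation there is a surjection $U\to C^\sharp$ with kernel $\Qp u$.

\subsection*{Characters}
Let $\mf g$ be a $\Qp$-Lie algebra with basis $x_1,\dots,x_m$. A \emph{character} of $\mf g$ is any $\Qp$-linear map $\chi:\mf g\to U$, for some $C$. Its \emph{rank} is the rank of the matrix $(\chi[x_i,x_j])$ over the fraction field of $B$. If $\chi\neq0$, we scale $v$ so that $\min_i v(\chi(x_i))=1$. We write $\bar\chi$ for the reduction of the point $(T\chi(x_1):\dots:T\chi(x_m))$ of $\mb P^{m-1}(C)$. A \emph{form} is a homogeneous element of $\Fp[X_1,\dots,X_m]$.

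\subsection*{Limits}
Given fields $C_k$ and a non-principal ultrafilter, the bounded sequences modulo the null sequences form another field $C$ of the same kind. A sequence $u_k\in U_{C_k}$ is \emph{bounded} if $\inf v(u_k)>0$. By \eqref{gauss} this means that $|u_k|$ is bounded. Such a sequence has a limit in $U_C$.

Polynomial relations over $\Qp$ between bounded sequences persist in the limit. Indeed $\prod W(\cO_{C_k})\to W(\cO_C)$ is a ring homomorphism that does not increase Gauss norms, and the logarithmic series converge uniformly. Likewise, a form $\Phi$ which is non-zero at every $\bar\chi_k$ is non-zero at the reduction of $\lim\chi_k$, because non-vanishing says that $\Phi(T\chi_k(x_1),\dots,T\chi_k(x_m))$ has valuation exactly $\deg\Phi$.

\subsection*{Parameters}
Let $C_0\subset C$ be the smallest complete algebraically closed subfield containing a chosen element of irrational valuation. An object on $\mc X_F$ \emph{has at most $s$ parameters} if it is defined over the completed algebraic closure $C'$ of some field $C_0(c_1,\dots,c_s)$. If $1\in v(C'^\times)$, Abhyankar's inequality bounds the transcendence degree of the residue field of $C'$ by $s-1$. In particular,
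\begin{equation}\label{abh}
\chi\text{ has at most $s$ parameters}\quad\Longrightarrow\quad\operatorname{trdeg}\Fp(\bar\chi)\leq s-1 .
\end{equation}
We count parameters by three rules.
\begin{itemize}
\item[(P1)] A section of $\cO(s/h)$, with $s\geq 0$ and $h$ coprime, has at most $s$ parameters. A closed point has at most one.
\item[(P2)] Once a closed point is defined over $C'$, an element of its residue field $C^\sharp$ costs at most one more parameter, and none if it is algebraic over $C'^\sharp$.
\item[(P3)] A rational function is defined over $C'$ if its poles and polar parts are. A section of $\cO(s)$ is defined over $C'$ if its divisor is.
\end{itemize}
For (P1), on the curve of the unramified extension of degree $h$ the section is a constant times a product of $s$ sections of $\cO(1)$, each given by one element of $\mf m_C$. For (P2), every element of $C^\sharp$ is some $c^\sharp$, and $C'^\sharp$ is algebraically closed. Rule (P3) follows from the values of $H^0(\cO)$ and $H^1(\cO)$.

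\medskip
We evaluate power series in $T_1,\dots,T_a$ on $U^a$ by means of $T$.

\begin{prop}\label{interp}
Let $t\in M_a(U)$ have non-zero determinant. There is a constant $c$ with the following property. If $l\geq1$ and $P=\sum P_\alpha T^\alpha\in\cO_C[T_1,\dots,T_a]$ satisfies $v(P(ty))\geq p^l$ for all $y\in\mb Z_p^a$, then
\[
v(P_\alpha)\geq p^l(cl)^{-a}-c|\alpha|\quad\text{for all }\alpha .
\]
\end{prop}

\begin{proof}
Put $h=a+1$. The space $H^0(\cO(1/h))$ is $\mf m_C$ with a formal group law in which multiplication by $p$ is $x\mapsto x^{p^h}$. Both this identification and $T$ come from isomorphisms with the perfectoid open disc \cite[\S II.2]{FS}. Hence maps $\cO(1/h)\to\cO(1)$ act on sections by analytic functions on that disc.

Let $V\subset H^0(\cO(1/h))$ be a $\Qp$-subspace of dimension $h$, and let $\rho>0$. Put $\mb B_j=\{v\geq\rho p^{hj}\}=p^j\mb B_0$ and $\Gamma=V\cap\mb B_0$. For an analytic function $\phi$ bounded by $1$, write $w(D)=\inf_Dv(\phi)$. We claim that
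\begin{equation}\label{onevar}
w(\Gamma+\mb B_l)\leq(1+2lp^h)\,w(\mb B_0).
\end{equation}
By approximating $\phi$ on $\mb B_{-1}$ and raising it to a $p$-power, we may assume that it is a non-zero polynomial bounded by $1$ on $\mb B_{-1}$. If it has $z$ zeros in $\mb B_0$, then $w(\mb B_0)\geq z\rho(1-p^{-h})\geq z\rho/2$. Let $w_j$ be the mean of $w$ over the $p^{hj}$ disjoint discs $\gamma+\mb B_j$, $\gamma\in\Gamma/p^j\Gamma$. Passing from $\gamma+\mb B_j$ to $\gamma+\mb B_{j+1}$ increases $w$ by at most $\rho p^{h(j+1)}$ times the number of zeros in the larger disc. So $w_{j+1}-w_j\leq\rho p^hz\leq2p^hw_0$, which proves \eqref{onevar}.

Refine the injection $t$ to a chain $\cO^a=\mc E_0\subset\dots\subset\mc E_a=\cO(1)^a$ with quotients of length one. All slopes of the $\mc E_i$ are non-negative. The part of $\mc E_i$ of positive slope is not contained in $\mc E_{i-1}$, since otherwise $\mc E_{i-1}$ would have a quotient bundle of degree $-1$. Its slopes exceed $1/h$, so by global generation there is a map $u_i:\cO(1/h)\to\mc E_i$ not landing in $\mc E_{i-1}$. The bundle $u_i^{-1}(\mc E_{i-1})$ is semistable of degree zero, hence isomorphic to $\cO^h$. Let $V_i$ be its space of sections. Since $H^1(\cO)=0$,
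\[
H^0(\mc E_i)=H^0(\mc E_{i-1})+u_iH^0(\cO(1/h)).
\]

We define $\Zp$-submodules $A_i$ spanning $H^0(\mc E_i)$, starting with $A_0=t\mb Z_p^a$. Take $V=V_i$, and take $\rho$ so large that $u_i(\Gamma)\subseteq A_{i-1}$ and all coordinates of $u_i(\mb B_0)$ have $v\geq1$. Put $A_i=A_{i-1}+u_i(\mb B_0)$. Translation by $u_i(\mb B_l)$ changes the values of $P$ by elements of valuation at least $p^l$. Applying \eqref{onevar} to $\phi(x)=P(y+u_i(x))$ for $y\in A_{i-1}$, we find inductively that $v(P)\geq p^l(1+2lp^h)^{-i}$ on $A_i$. By Baire's theorem the closure of $A_a$ contains a polydisc $\{v\geq c\}$, which does not depend on $P$ or $l$. Cauchy's inequalities finish the proof.
\end{proof}

\section{Characteristic varieties}\label{char}

Let $G$ be any compact $p$-adic analytic group and $\mf g=\mc L(G)$. Call a basis $x_1,\dots,x_m$ \emph{small} if its $\Zp$-span $\mf l$ satisfies $[\mf l,\mf l]\subseteq p^3\mf l$ and $\exp\mf l$ is an open subgroup of $G$. Every basis becomes small on multiplication by a power of $p$.

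For a small basis put $\Omega=\Fp[[\exp\mf l]]$, with maximal ideal $\mf m$, and $b_i=\exp(x_i)-1$. Then $\gr\Omega=\Fp[X_1,\dots,X_m]$, where $X_i$ is the symbol of $b_i$. For a finitely generated $\Omega$-module $\bar M$, let $\Ch(\bar M)\subseteq\mb A^m$ be the support of its $\mf m$-adic graded module. If $\bar M=M_0/pM_0$ for a finitely generated $\Zp[[G]]$-lattice $M_0$ in a $KG$-module $M$, then $d(M)=\dim\Ch(\bar M)$ for every small basis \cite[\S3]{AW}, \cite[\S 3]{AJ}.

A linear bound of the following kind is proved over all fields in \cite{LLSZ}. In characteristic $p$ the classical maximal rank argument gives it quickly.

\begin{lem}\label{comm}
If $V$ is a finite module over $S=\Fp[[T_1,\dots,T_m]]$, then $\dim S/\Ann V\leq p^m\dim V$.
\end{lem}

\begin{proof}
Extend scalars to $\overline{\mb F}_p$. Choose $v$ with $\dim Sv$ maximal, and put $I=\Ann v$. If $aw\notin Sv$ for some $a\in I$ and $w\in V$, then $\dim S(v+cw)>\dim Sv$ for almost all scalars $c$. So $IV\subseteq Sv$ and $I^2V=0$. Thus the Frobenius power $I^{[p]}$ kills $V$, and it has colength $p^m\dim S/I$.
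\end{proof}

\begin{thm}\label{lift}
Let $d=\dim\Ch(\bar M)$, and let $\mf q\neq(X_1,\dots,X_m)$ be a homogeneous prime in $\Ch(\bar M)$. There is a non-zero character $\chi$ of rank at most $2d$ such that every form vanishing at $\bar\chi$ lies in $\mf q$.
\end{thm}

\begin{proof}
Put $G_k=\exp(p^k\mf l)$ and $S=\Fp[[\mf l]]=\Fp[[T_1,\dots,T_m]]$. The homomorphism $\mf l\to G_k/G_{2k}$, $x\mapsto\exp(p^kx)$, makes the coinvariants $\bar M_{G_{2k}}$ an $S$-module. Its annihilator $J_k$ is stable under $\Ad G_0$. These coinvariants are killed by $\mf m^{mp^{2k}}$, so Lemma \ref{comm} gives
\begin{equation}\label{colength}
\dim S/J_k=O(p^{2kd}).
\end{equation}

\emph{Step 1: construction of $\chi$.} Say $X_1\notin\mf q$. Let $R$ be the local ring, at the point $\mf q$ of the exceptional divisor, of the blow-up of $S$ in its maximal ideal $(T)$. It is regular of dimension at most $m$. We claim that $T_1^s\notin J_kR$ for $s<p^k-2$.

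Otherwise $uT_1^s=\sum u_ia_i$, with $a_i\in J_k$ and $u,u_i\in(T)^j$, where the degree $j$ part $\bar u$ of $u$ is not in $\mf q$. Let $\mf m_k$ be the maximal ideal of $\Fp[[G_k]]$. Let $\iota:S\to\Fp[[G_k]]$ be the continuous linear map sending $T^\alpha$ to the ordered monomial $b^{p^k\alpha}$. Commutators of the $b_i^{p^k}$ lie in $\mf m_k^{p^k}$, so
\[
\iota(uT_1^s)\equiv\sum\iota(u_i)\iota(a_i)\pmod{\mf m_k^{j+p^k-2}}.
\]
Also $\iota(a_i)\bar M\subseteq\mf m_k^{p^k}\bar M$. Hence $\iota(uT_1^s)\bar M\subseteq\mf m^{p^k(j+s+1)}\bar M$. So the symbol $(\bar uX_1^s)^{p^k}$ kills $\gr\bar M$, which is generated in degree zero. This symbol is not in $\mf q$, a contradiction.

By the Brian\c con-Skoda theorem for regular rings \cite[Ch.~13]{HS}, an ideal of $R$ contains the $m$-th power of its integral closure. So $T_1^{s_k}$ is not integral over $J_kR$ for $s_k=\lfloor(p^k-3)/m\rfloor$ and $k\geq2$. By the valuative criterion there is a real valuation $v$, non-negative on $R$, with $v(J_k)>s_kv(T_1)$. As $J_k$ contains a power of $T_1$, we may take $v(T_1)=1$. This gives a character $\chi_k$, over some $C_k$, with $v(P(\chi_k))\geq s_k$ for all $P\in J_k$. No form outside $\mf q$ vanishes at $\bar\chi_k$. Put $\chi=\lim\chi_k$. It remains to bound its rank $a$.

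\emph{Step 2: a finite statement.} Renumber the basis and choose $y_1,\dots,y_a\in\mf l$ so that $t=(\chi[y_j,x_i])_{i,j\leq a}$ has non-zero determinant. Define $t_k$ similarly from $\chi_k$. Fix $\epsilon>0$. By Proposition \ref{interp} there are integers $l>l'\geq(1-\epsilon)l$ such that the following holds for infinitely many $k$:
\begin{itemize}
\item[$(*)$] if $Q\in\cO_{C_k}[[T_1,\dots,T_a]]$ has $v(Q)\geq p^l$ on $t_k\mb Z_p^a$, then $v(Q_\alpha)\geq p^{l'}$ for all $\alpha\in[0,p^{l'})^a$.
\end{itemize}
Indeed, for suitable $l,l'$ the proposition gives this over $C$ with a strict inequality in the conclusion. Counterexamples over the $C_k$ could be truncated in degree $ap^l$, and their limit would contradict it.

\emph{Step 3: iteration.} For $P\in S'=\Fp[[T_1,\dots,T_a]]$, let $\nu(P)$ be the infimum of $v(P(\xi))$ over all $\xi=\chi_k\circ\Ad g$ with $g\in G_l$. Write $P=\sum T^\beta P_\beta^{p^{l'}}$ with $\beta\in[0,p^{l'})^a$ and $P_\beta\in S'$. We claim that, for $j\geq l$,
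\begin{equation}\label{step}
\nu(P)\geq p^{j+l}\quad\Longrightarrow\quad\nu(P_\beta)\geq p^j\ \text{ for all }\beta.
\end{equation}
Fix $\xi$, and let $Q$ be the power series $z\mapsto P(\xi+z)$. For $y\in\mf l$ we have
\[
\xi(\Ad(\exp p^jy)x_i)\in\xi(x_i)+p^j\chi_k[y,x_i]+p^{j+l}\chi_k(\mf l).
\]
So $v(Q)\geq p^{j+l}$ on $p^jt_k\mb Z_p^a$. Apply $(*)$ to the series obtained by taking $p^j$-th roots of the coefficients of $Q$. We get $v(Q_\alpha)\geq p^{j+l'}$ for $\alpha\in[0,p^{l'})^a$. The translates of the $T^\beta$ by $\xi$ form a basis of $\cO_{C_k}[[T]]/(T_i^{p^{l'}})$, in which $Q$ has coordinates $P_\beta(\xi)^{p^{l'}}$. This proves \eqref{step}.

If $P\in J_k\cap S'$, then $\nu(P)\geq s_k\geq p^{(b+1)l}$ for an integer $b=k/l-O(1)$. A series with $\nu>0$ has no constant term. So $b$ applications of \eqref{step} give $P\in(T_1^{p^{bl'}},\dots,T_a^{p^{bl'}})$, and therefore $\dim S/J_k\geq p^{abl'}$. Comparing with \eqref{colength} gives $(1-\epsilon)a\leq2d$ for every $\epsilon>0$.
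\end{proof}

\section{Minimal characters}\label{minimal}

Let $\mf s$ be absolutely simple over $F$. The trace of the Killing form identifies a character of $\mf s$ with a section of $\mf s\otimes_F\cO(f)$ on $\mc X_F$. Since $\mc K_F$ is a field, the rank of the character is $f$ times the dimension of the adjoint orbit of the generic value of this section. We call the character \emph{minimal} if that orbit is the minimal nilpotent one.

In the algebras of type $B_n$ $(n\geq4)$ and $C_n$ $(n\geq2)$, \emph{every other non-zero orbit has dimension at least $4n-2$}. For non-nilpotent orbits this holds because proper parabolic subalgebras have codimension at least $2n-1$. The nilpotent orbits next above the minimal one are $(3,1^{2n-2})$ and $(2^4,1^{2n-7})$ in type $B_n$, and $(2^2,1^{2n-4})$ in type $C_n$. Their dimensions are $4n-2$, $8n-16$ and $4n-2$ \cite[Ch.~6]{CM}.

\begin{lem}\label{small}
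Let $\mf g$ be semisimple. A non-zero character of rank less than $2\delta(\mf g)$ vanishes on all simple factors but one. That factor is of kind (B) or (C), and the character is minimal on it.
\end{lem}

\begin{proof}
Rank is additive over the factors, and each non-zero component contributes at least $2fr>\delta(\mf s)\geq\delta(\mf g)$. So there is only one. The rest follows from the remarks above.
\end{proof}

\begin{lem}\label{typeC}
A minimal character of an algebra of kind (C) has fewer than $fn$ parameters.
\end{lem}

\begin{proof}
Put $\eta=0$ and $\mc V=\cO^{2n}$ in the split case, and $\eta=1$ and $\mc V=\cO(1/2)^n$ otherwise. Then $\mf s$ consists of the skew elements for a symplectic involution of $\operatorname{End}\mc V$. The involution is adjoint to a perfect alternating form on $\mc V$ with values in a line bundle, which is $\cO(\eta)$ for degree reasons. All this is defined over $C_0$.

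A minimal character is thus a section of $\Sym^2\mc V\otimes\cO(f-\eta)$ of generic rank one. So it equals $sw^2$ with $w\in H^0(\mc V(j))$ and $s\in H^0(\cO(f-b))$, where $j\geq0$ and $b=\eta+2j\leq f$. By (P1) it has at most $nb+f-b$ parameters. For kind (C) we have $b\not\equiv f\pmod2$, so $b<f$ and this number is less than $fn$.
\end{proof}

For the rest of this section $\mf s=\mf{so}(V)=\bigwedge^2V$, where $V$ is a quadratic space over $F$ of dimension $N=2n+1\geq9$. Its Witt index is at least $3$. Write $V=A\oplus V_0\oplus A^*$ with $A$ and $A^*$ dual isotropic planes. Let $h\in\mf s$ act on the summands by $1,0,-1$. The eigenspaces $\mf s_{-2},\dots,\mf s_2$ of $\ad h$ grade $\mf s$. Put
\[
\mf z=\mf s_2=\textstyle\bigwedge^2A,\qquad\mf n=\mf s_1\oplus\mf s_2 .
\]
Then $\mf n$ is a Heisenberg algebra with centre $\mf z\cong F$. Note that $r=N-3$.

\begin{lem}\label{hyper}
A minimal character $\chi$ which vanishes on $\mf z$ has at most $f(N-4)$ parameters.
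\end{lem}

\begin{proof}
Any two isotropic planes are joined by a chain in which neighbours span an isotropic $3$-space. Their exterior squares span $\mf s$. After changing the decomposition of $V$, we may therefore assume that $A=\langle a_1,a_2\rangle$, that the pairing $t$ of $\chi$ with $a_1\wedge a_2$ is a non-zero section of $\cO(f)$, and that $\chi$ pairs to zero with $z\wedge a_2$ for some non-zero $z\in V_0$. Then
\[
\chi=t\,v_1\wedge v_2,\qquad v_i=a_i^*+\phi_i+\textstyle\sum_jc_{ij}a_j,\qquad\langle\phi_1,z\rangle=0,
\]
with $\phi_i\in V_0\otimes\mc K_F$ and $c_{ij}\in\mc K_F$. The $v_i$ span an isotropic plane, so $c_{ij}+c_{ji}=-\langle\phi_i,\phi_j\rangle$. All poles lie at zeros of $t$. By (P3) it suffices to show that a zero $x$ of $t$ of order $k$, together with the polar parts of $\phi_1,\phi_2,c_{12}$ there, costs at most $k(N-4)$ parameters. The point $x$ costs one. Let $\xi$ be a uniformiser at $x$ defined over the resulting field.

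We first count vectors $\psi\in V_0\otimes\cO_x/\xi^b$ with $\langle\psi,\psi\rangle=0$. Such a vector costs at most $b(N-5)$ parameters, and at most $b(N-5)-1$ if $b\geq1$ and $\langle\psi(x),z\rangle=0$. When $\psi(x)\neq0$, this follows from (P2) by lifting one order at a time, because the quadric cone is irreducible and smooth there of dimension $N-5$. When $\psi(x)=0$ and $b=1$ there is no cost. When $\psi=\xi\psi'$ and $b\geq2$, the vector $\psi'$ is isotropic modulo $\xi^{b-2}$. Induction then bounds the cost by $(b-2)(N-5)+(N-4)<b(N-5)$.

Now consider the lattice of vectors in the span of $v_1,v_2$ that are regular at $x$. Possibly after exchanging the indices, it has a basis $\xi^a(v_1+\gamma v_2)$, $\xi^bv_2$, with $0\leq a\leq b$ and $\gamma\in\cO_x$. Regularity of $\chi$ gives $a+b\leq k$. Only $\gamma$ modulo $\xi^{b-a}$ matters, so $\gamma$ costs $b-a$ parameters. Isotropy of the two basis vectors shows that $\xi^a(\phi_1+\gamma\phi_2)$ is isotropic modulo $\xi^a$ and that $\xi^b\phi_2$ is isotropic modulo $\xi^b$. So the polar parts of the $\phi_i$ cost at most $(a+b)(N-5)$.

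After doing this at every $x$, the $\phi_i$ and hence $c_{22}$ are defined over our field. Since $c_{12}+\gamma c_{22}$ has a pole of order at most $a$, the polar part of $c_{12}$ costs at most $a$. The total at $x$ is at most
\[
1+(b-a)+(a+b)(N-5)+a=(a+b)(N-4)+1-a .
\]
This is at most $k(N-4)$ unless $a=0$ and $b=k$. In that case $\phi_1+\gamma\phi_2$ is regular. As one of the $\phi_i$ is orthogonal to $z$, either $\gamma(x)=0$ or $\langle\xi^b\phi_2,z\rangle(x)=0$. Each alternative saves one parameter.
\end{proof}

Call a set of coordinates \emph{independent} at $\bar\chi$ if no non-zero form in them vanishes there.

\begin{prop}\label{bases}
There are $\Qp$-bases $(x_i)$ and $(x_i')$ of $\mf s$, consisting of homogeneous elements, such that $x_1=x_1',\dots,x_f=x_f'$ span $\mf z$, each $x_i$ is $p^jx_i'$ for some $j\geq0$, and every minimal character $\chi$ has the following properties.

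1) In the basis $(x_i)$, suppose $X_1\neq0$ at $\bar\chi$. Then $X_i/X_1\in\Fp$ whenever $x_i\notin\mf n$, and the ratios $X_i/X_1$ with $i>f$ generate a field of transcendence degree at most $f(N-4)$.

2) In the basis $(x_i')$, at most $f(N-4)$ of the $X_i$ with $i>f$ are independent at $\bar\chi$.
\end{prop}

\begin{proof}
1) Take a homogeneous basis $(y_i)$ whose first $f$ elements span $\mf z$. We show that $(y_1,p^{-c}y_2,p^{-c}y_3,\dots)$ works for some $c$. If not, there are counterexamples
\[
\chi_c=u_c\varepsilon+p^c\chi_c',
\]
where $\varepsilon=y_1^*\in\mf s_{-2}$, $v(u_c)=1$, $\chi_c'(y_1)=0$ and $v(\chi'_c(y_i))\geq1$. Let $u$ and $\chi'$ be the limits. Failure of 1) is expressed by the non-vanishing of forms. So the conclusion also fails for $u\varepsilon+\chi'$ in the basis $(y_i)$.

The ideal of the closure $\mb O$ of the minimal orbit is generated by quadrics $Q$ (Kostant). From $Q(\chi_c)=0=Q(\varepsilon)$ we get
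\[
Q(\chi_c')=u_cz_c,\qquad z_c=-p^{-c}\,dQ_\varepsilon(\chi_c')\in F\otimes U.
\]
The Gauss norm is multiplicative and $|u_c|$ is constant, so $(z_c)$ is bounded. In the limit $dQ_\varepsilon(\chi')=0$, and $u$ divides $Q(\chi')$. The first condition says that $\chi'$ takes values in the tangent space $[\mf s,\varepsilon]=\mf s_{-2}\oplus\mf s_{-1}\oplus Fh$. The second says that its values at the $f$ points above the zero of $u$ lie in $\mb O$.

These values are nilpotent, so they have no component along $h$. Hence for $y_i\notin\mf n$ the section $\chi'(y_i)$ lies in $\Qp u$. Its valuation is at least $1$, so it lies in $\Zp u$, and $X_i/X_1\in\Fp$. The $\mf s_{-1}$-components of the values lie in $\mb O\cap\mf s_{-1}$, as one sees by scaling with the grading. This is the variety of tensors $a\otimes w\in A^*\otimes V_0$ with $w$ isotropic, and it has dimension $N-4$. By (P1)--(P3), $u$ and the $\chi'(y_i)$ with $i>f$ have at most $1+f(N-4)$ parameters. By \eqref{abh} the conclusion of 1) holds for $u\varepsilon+\chi'$, a contradiction.

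2) For $x_i\in\mf s_k$ with $k\leq1$, put $x_i'=p^{(k-1)c}x_i$. Suppose that there is a counterexample $\chi_c$ for every $c$. Define $\tilde\chi_c(x)=\chi_c(p^{(k-1)c}x)$ for $x\in\mf s_k$ and all $k$. It differs from $\chi_c$ by a scalar and an automorphism of $\mf s$, so it is minimal. We have $\tilde\chi_c(x_i)=\chi_c(x_i')$ for $i>f$, and $\tilde\chi_c(x_i)=p^c\chi_c(x_i')$ for $i\leq f$. The limit is therefore a minimal character, vanishing on $\mf z$, at whose reduction $f(N-4)+1$ coordinates are independent. This contradicts Lemma \ref{hyper} and \eqref{abh}.
\end{proof}

The proposition remains true if both bases are multiplied by the same power of $p$.

\section{The estimate for Iwasawa algebras}\label{iwasawa}

We begin with the fact about enveloping algebras that distinguishes type $B$ from type $D$.

\begin{lem}\label{catO}
Let $n\geq4$. Let $L$ be an infinite dimensional simple highest weight module for $\mf{so}_{2n+1}(\overline{\mb Q}_p)$ which is locally finite for the standard parabolic stabilising an isotropic plane. Then $\operatorname{GKdim}L\geq2n-1$.
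\end{lem}

\begin{proof}
Suppose that the highest weight $\lambda$ is integral. Then the associated variety of $\Ann L$ is the closure of a special nilpotent orbit \cite{BV}, of dimension $2\operatorname{GKdim}L$. The minimal orbit of type $B_n$ is not special \cite[\S6.3]{CM}, so this dimension is at least $4n-2$.

In general $\operatorname{GKdim}L$ is at least the number of positive roots that are not integral for $\lambda$. This follows from Lusztig's formula $\operatorname{GKdim}L=|\Phi^+|-\mathbf a(w)$, where $w$ lies in the integral Weyl group; see \cite{BX}. Local finiteness gives $\lambda_1\equiv\lambda_2$ and $\lambda_3\equiv\dots\equiv\lambda_n\equiv-\lambda_n$ modulo $\mb Z$. If $\lambda$ is not integral then $\lambda_1\not\equiv\lambda_3$. So none of the roots $\epsilon_i\pm\epsilon_j$ with $i\leq2<j$ is integral, and there are $4n-8\geq2n-1$ of them.
\end{proof}

Suppose for the rest of the section that Theorem \ref{main} fails. Put $\mf g=\mc L(G)$, and let $M$ have dimension $d$ with $1\leq d<\delta(\mf g)$. We may take $K=\Qp$. After dividing by the largest submodule of smaller dimension, we may assume that $M$ is pure, so that all its non-zero submodules have dimension $d$. Fix a lattice $M_0$ with reduction $\bar M$.

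\begin{prop}\label{shape}
There is a factor $\mf s$ of kind (B), and a small basis of $\mf g$ beginning with a basis $(x_i)$ of $\mf s$ as in Proposition \ref{bases}, such that:

1) the point $\varepsilon=(1,0,\dots,0)$ lies on $\Ch(\bar M)$;

2) the variety $\Ch(\bar M)\cap\{X_1=1,\ X_2=\dots=X_f=0\}$ has dimension at most $d-f$, and $X_i^p=X_i$ on it whenever $x_i\notin\mf n$.
\end{prop}

\begin{proof}
Choose bases $(x_i)$, $(x_i')$ as in Proposition \ref{bases} in each factor of kind (B), and any basis with $x_i=x_i'$ in each other factor. Scale so that both resulting bases of $\mf g$ are small. Primes will refer to the second basis.

Apply Theorem \ref{lift} to the generic point of a $d$-dimensional component $Y$ of $\Ch'(\bar M)$. By Lemma \ref{small}, the resulting $\chi$ is a minimal character of a single factor $\mf s$. Its rank is $2fr$, so $d\geq fr$. Moreover $\operatorname{trdeg}\Fp(\bar\chi)\geq d-1$. By Lemma \ref{typeC} and \eqref{abh}, $\mf s$ must be of kind (B). Put its basis first.

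By Proposition \ref{bases}(2), $Y\subseteq\mb A^f\times Y_0$ for an irreducible cone $Y_0$ of dimension at most $f(r-1)$. It follows that $d=fr$ and $Y=\mb A^f\times Y_0$. In particular $\varepsilon\in\Ch'(\bar M)$.

If $\varepsilon\notin\Ch(\bar M)$, then for some $j$
\[
b_1^j\bar M\subseteq\textstyle\sum_{i\geq2}b_i\mf m^{j-1}\bar M+\mf m^{j+1}\bar M .
\]
Now $b_1=b_1'$, each $b_i$ is a power of $b_i'$, and $\mf m\subseteq\mf m'$. So the same inclusion holds with primes, which contradicts $\varepsilon\in\Ch'(\bar M)$. This proves 1). For 2), apply Theorem \ref{lift}, Lemma \ref{small} and Proposition \ref{bases}(1) to each component of $\Ch(\bar M)$ not contained in $\{X_1=0\}$.
\end{proof}

Replace $G$ by $\exp\mf l$ for this basis. Let $\zeta$ be a root of unity of large $p$-power order, and put $\cO=\Zp[\zeta]$ and $\pi=\zeta-1$. From now on write $X_i=b_i/\pi$. Let $\mc A_0$ be the ring of ordered series $\sum c_\alpha X^\alpha$ with $c_\alpha\in\cO$ tending to zero. Then $\mc A=\mc A_0[1/p]$ is one of the Banach algebras of \cite[\S4]{ST}. It is flat on both sides over $\Qp G$, and $\mc A_0$ is Noetherian with $\mc A_0/\pi=\Fp[X_1,\dots,X_m]$. As the basis is small, $[\mc A_0,\mc A_0]\subseteq\pi^3\mc A_0$. The Lie algebra $\mf g$ lies in $\mc A$, with $x_i=\log(1+\pi X_i)$.

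Put $Z_i=X_i-\varepsilon_i$. Since $\log\zeta=0$, the series $x_i$ has a simple zero at $Z_i=0$. Let $\mf M=(\pi,Z_1,\dots,Z_m)\subset\mc A_0$ and $\mc N=\mc A\otimes_{\Qp G}M$.

\begin{lem}\label{growth}
If the order of $\zeta$ is large enough, $\mc N$ has a finitely generated $\mc A_0$-lattice $\mc N_0$ with $\mc N_0/\pi\mc N_0\cong\gr\bar M$. For large $j$, the length of $\mc N_0/\mf M^j\mc N_0$ is a polynomial in $j$ of degree at least $d+1$.
\end{lem}

\begin{proof}
Choose finitely generated filtered free modules $F_2\to F_1\to F_0\to\bar M\to0$ with exact associated graded sequence. Since $M_0$ is $p$-torsion-free, this lifts to an exact sequence over $\Zp[[G]]$ ending in $M_0$. Suppose that an element of $\Zp[[G]]$ reduces into $\mf m^k$ and that $\pi^{k+1}$ divides $p$. Then its quotient by $\pi^k$ lies in $\mc A_0$ and reduces to its symbol in degree $k$. So after rescaling bases by powers of $\pi$, we obtain a complex of free $\mc A_0$-modules reducing to $\gr F_2\to\gr F_1\to\gr F_0$. The reduction is exact in the middle, so the cokernel $\mc N_0$ has no $\pi$-torsion. It is the required lattice.

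Purity is expressed by the vanishing of double Ext groups, so $\mc N$ is pure by flatness. Gabber's purity theorem says that a pure module over a complete filtered ring, whose graded ring is commutative, Noetherian and regular, has equidimensional characteristic variety \cite[Ch.~III]{LvO}. Hence $\Ch(\bar M)$ has dimension $d$ at $\varepsilon$.

The $\mf M$-adic graded ring of $\mc A_0$ is commutative and finitely generated. The Rees ring $\bigoplus\mf M^j\tau^j$ is an almost normalising extension of $\mc A_0[\pi\tau]$, so it is Noetherian \cite[1.6.14]{MR}. Thus Hilbert-Samuel polynomials exist and the Artin-Rees lemma holds. As in the commutative case, dividing by the non-zero-divisor $\pi$ lowers the degree. The degree for $\mc N_0/\pi\mc N_0$ is $d$.
\end{proof}

\begin{prop}\label{jacquet}
There are integers $a,b$ such that
\[
\pi^bZ_1^a\mc N_0\subseteq Z_1^{a+1}\mc N_0+Z_2\mc N_0+\dots+Z_f\mc N_0 .
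\]
\end{prop}

\begin{proof}
Choose $c\in\cO$ so that $Y_i=cx_i$ has norm one. Its reduction is a non-constant polynomial in $X_i$. Let $\mc U_0$ be the completed enveloping algebra of the $\cO$-Lie algebra spanned by the $Y_i$ with $x_i\in\mf n$. It acts on $\mc N_0$, commuting with $Z_1,\dots,Z_f$.

\emph{Step 1: the Jacquet module.} Let $\mc J_j$ be the space of $\cO$-linear maps $\mc N\to\overline{\mb Q}_p$ which are killed by $\mf n^j$ and by some power of each of $Z_1,\dots,Z_f$. Put $\mc J=\bigcup\mc J_j$. Since $(\ad\mf n)^5=0$ and $\exp(x_1),\dots,\exp(x_f)$ act unipotently on $\mf g$, we have $\mf g\mc J_j\subseteq\mc J_{j+4}$. So $\mc J$ is a $\mf g$-module. Each $\mc J_j$ is stable under the normaliser $\mf p$ of $\mf n$ in $\mf g$, which is a parabolic subalgebra.

For $i\leq f$, the element $Z_i$ acts on $\mc J$ as a power series in $x_i$ without constant term. So $\mc J_j$ is killed by every product of $j$ elements taken from $Z_1,\dots,Z_f$ and the $Y_i$ with $x_i\in\mf s_1$. Let $\mf a$ be the ideal generated by the reductions of these elements. By Proposition \ref{shape}(2), it has only finitely many zeros on $\Ch(\bar M)$. Successive approximation in the $\pi$-adically complete module $\mc N_0$ now gives
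\[
\dim\mc J_j\leq\dim_{\Fp}\gr\bar M/\mf a^j\gr\bar M=O(j^d).
\]

The module $\mc J$ has finite length, by the usual argument. Only finitely many infinitesimal characters occur, because each corresponding summand meets $\mc J_1$. So there are only finitely many possible simple subquotients, all of them highest weight modules. The embeddings $\mc J_{j+1}/\mc J_j\subseteq\operatorname{Hom}(\mf n^{\otimes j},\mc J_1)$ show that the generalised eigenspaces of $h$ are finite dimensional. Hence each simple module occurs finitely often.

Each composition factor has Gelfand-Kirillov dimension at most $d<f(2n-1)$. It is an outer tensor product over the simple factors of $\mf g\otimes\overline{\mb Q}_p$. Of these, $f$ come from $\mf s$; they are indexed by the embeddings $\sigma$ of $F$. By Lemma \ref{catO}, one of these $f$ tensor factors is finite dimensional. Let $e_\sigma$ span the $\sigma$-component of $\mf z\otimes\overline{\mb Q}_p$. It follows that $(\prod_\sigma e_\sigma)^k$ kills $\mc J$ for some $k$.

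\emph{Step 2: return to $\mc N$.} Put $a=fk$ and
\[
\mc E_0=\mc N_0/(Z_1^{a+1}\mc N_0+Z_2\mc N_0+\dots+Z_f\mc N_0),\qquad\mc E=\mc E_0[1/p].
\]
By Proposition \ref{shape}(2), $\mc E_0/\pi\mc E_0$ is finitely generated over $\mc U_0$. By successive approximation in $\mc N_0$, so is $\mc E_0$. It therefore suffices to prove that $Z_1^a\mc E=0$.

On $\mc E$ the elements $x_2,\dots,x_f$ act as zero, and $x_1$ acts as a unit times $Z_1$. The coefficient of $x_1$ in each $e_\sigma$ is non-zero, because a non-zero $\Qp$-linear form on $F$ is $y\mapsto\operatorname{Tr}(\alpha y)$ with $\alpha\neq0$. Linear forms on $\mc E/\mf n^j\mc E$ belong to $\mc J$. So Step 1 shows that
\[
Z_1^a\mc E\subseteq\mc E':=\textstyle\bigcap_j\mf n^j\mc E .
\]

The ideal generated by $\mf n$ in the Noetherian ring $\mc U_0[1/p]$ has a centralising sequence of generators. It therefore has the Artin-Rees property \cite[4.2.7]{MR}, and $\mf n\mc E'=\mc E'$. The quotient $\mc E'/\mf z\mc E'$ is a finitely generated module over the commutative Tate algebra in the variables $Y_i$, $x_i\in\mf s_1$. Its support does not contain the origin.

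For $i\leq f$, the commutator $[h,Z_i]=2x_i\exp(x_i)/\pi$ is a multiple of $Z_i$. So $h$ acts on $\mc E$, and hence on $\mc E'/\mf z\mc E'$. The annihilator of the latter module is thus stable under the Euler derivation. If $y$ is a point of the support and $\Phi$ lies in the annihilator, then $\lambda\mapsto\Phi(\lambda y)$ vanishes to infinite order at $1$, and hence on the whole closed unit disc. This would put the origin in the support. So $\mc E'=\mf z\mc E'$. As $\mf z$ acts nilpotently, $\mc E'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the finite $\cO[Z_1]$-module
\[
Q_j=\mc N_0/(\mf M^j\mc N_0+Z_2\mc N_0+\dots+Z_f\mc N_0).
\]
The commuting operators $Z_2,\dots,Z_f$ have vanishing $j$-th powers on $\mc N_0/\mf M^j\mc N_0$. So the length of $Q_j$ is at least $j^{1-f}$ times the length of that module. By Lemma \ref{growth}, it grows at least like $j^{d-f+2}$.

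On the other hand, $Q_j/(\pi,Z_1)Q_j$ has length $O(j^{d-f})$ by Proposition \ref{shape}(2). So each layer $Z_1^kQ_j/Z_1^{k+1}Q_j$ is generated over $\cO$ by $O(j^{d-f})$ elements. There are at most $j$ non-zero layers. Those with $k<a$ are killed by $\pi^j$, and the others are killed by $\pi^b$, by Proposition \ref{jacquet}. Hence $Q_j$ has length $O(j^{d-f+1})$. This contradiction proves the theorem.
\end{proof}

\section{Modules attaining the bound}\label{examples}

Canonical dimension is unchanged by induction from open subgroups and by finite extension or restriction of scalars. So in proving Theorem \ref{sharp} we may shrink $G$ and change $K$. By Theorem \ref{main}, it is enough to find an infinite dimensional module with $d(M)\leq\delta(\mc L(G))$.

For a closed subgroup $H$, the module $KG\otimes_{KH}K$ has dimension $\dim G-\dim H$. Take for $H$ the stabiliser of a line in the standard representation, isotropic in the orthogonal case. This settles $\mf{sl}_n(F)$, all algebras of kind (B), and the split algebras of kind (C). The remaining symplectic cases need two more results.

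\begin{lem}\label{restrict}
Let $\bar M$ be a finitely generated $\Fp[[G]]$-module of dimension $d$. Let $\mf h\subseteq\mf g$ be a subalgebra on which no non-zero character of rank at most $2d$ vanishes. Then there is a small basis such that, for $H=\exp(\mf l\cap\mf h)$, the module $\bar M$ is finitely generated of dimension $d$ over $\Fp[[H]]$, and $\mf m^{j+c}\bar M\subseteq\mf m_H^j\bar M$ for some $c$ and all $j$.
\end{lem}

\begin{proof}
Extend a basis $x_1,\dots,x_a$ of $\mf h$ to a basis of $\mf g$. Consider small multiples of the bases $(p^{-k}x_1,\dots,p^{-k}x_a,x_{a+1},\dots,x_m)$. Suppose that for every $k$ some $X_i$ with $i>a$ is not identically zero on $\Ch(\bar M)$. Then Theorem \ref{lift} gives characters whose limit is non-zero, has rank at most $2d$, and vanishes on $\mf h$. This is excluded. So for some $k$ the module $\gr\bar M$ is finite over $\Fp[X_1,\dots,X_a]=\gr\Fp[[H]]$, and all the assertions follow.
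\end{proof}

Let $D$ be the quaternion division algebra over $\Qp$. Let $\mf{sp}_k(D)$ be the Lie algebra of the standard hermitian form on $D^k$; it is the non-split form of $C_k$. The following construction uses Mumford's theta groups. Modulo $p$ it is a version of Shin's Weil representation \cite{Sh}.

\begin{prop}\label{weil}
Theorem \ref{sharp} holds for $\mf{sp}_k(D)$.
\end{prop}

\begin{proof}
Let $E/\cO_K$ be an elliptic curve with supersingular reduction, with all endomorphisms of the reduction defined over the residue field $\kappa$. Put $\mc G=E[p^\infty]^k$. On $\cO_K$-algebras in which $p$ is nilpotent, let $\mb V=\varprojlim_p\mc G$ and $\mb T=\ker(\mb V\to\mc G)$. The Weil pairings give an alternating bicharacter $\beta:\mb V\times\mb V\to\mb G_m$ with $\mb T^\perp=\mb T$.

Let $G$ be a small open subgroup of the automorphism group of the polarised group $\mc G_\kappa$, so that $\mc L(G)=\mf{sp}_k(D)$. Over an Artinian quotient $R$ of $\cO_K$, a fixed $p$-power multiple of every endomorphism of $\mc G_\kappa$ lifts uniquely to $\mc G_R$, by Drinfeld's rigidity lemma. Hence $G$ acts on $\mb V$ preserving $\beta$. It therefore acts on the Heisenberg group
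\[
\mb H=\mb V\times\mb G_m,\qquad(u,a)(u',a')=(u+u',aa'\beta(u/2,u')).
\]
Choose a homomorphism $\sigma(t)=(t,q(t))$ from $\mb T$ to $\mb H$ with $q=1$ on $2\mb T$, as a product over the $k$ factors. For odd $p$ take $q=1$. For $p=2$ the choices on each factor form a torsor under the Cartier dual of $E[2]$, so one exists after enlarging $K$. In both cases $q^2=1$.

Let $W_R$ be the module of functions $\phi$ on $\mb H_R$ with $\phi(a\sigma(t)x)=a\phi(x)$ for $a\in\mb G_m$ and $t\in\mb T$. The group $\mb H$ acts on it by right translation. These functions are the sections of a line bundle on the formal group $\mc G_R$. So $W=\varprojlim W_R=\cO_K[[z_1,\dots,z_k]]\phi_0$, where we take $\phi_0(1)=1$.

We claim that for $g\in G$ there is a continuous automorphism $\rho(g)$ of $W_R$, unique up to $R^\times$, which intertwines the actions of $x$ and $g(x)$ for all $x\in\mb H$. An $\mb H$-endomorphism is determined by its composite with evaluation at $1$, which is a $\sigma(\mb T)$-invariant linear form. The element $\sigma(t)$ acts as multiplication by $\beta(\cdot,t)$. By Cartier duality, such a form is a multiple of evaluation at $1$. This gives uniqueness.

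For existence, choose $i$ such that $p^ig^{\pm1}$ lift to $\mc G_R$, and put $\mb T'=2p^i\mb T$. Let $\mb H'\subset\mb H$ be the preimage of $\mb T'^\perp$. Then $\mb H'/\sigma(\mb T')$ is a non-degenerate theta group, whose finite flat quotient $\mb T'^\perp/\mb T'$ has order $s^2$, say. Its representations induced from $\sigma(\mb T)$ and from $g\sigma(\mb T)$ have weight one and are free of rank $s$. Over a local ring any two such representations are isomorphic \cite[Ch.~V, \S2]{MB}. Inducing the isomorphism to $\mb H$ and composing with $\phi\mapsto\phi\circ g^{-1}$ gives $\rho(g)$.

For each $R$, an open subgroup of $G$ preserves $\sigma(\mb T_R)$ and acts continuously by $\phi\mapsto\phi\circ g^{-1}$. For $R=\kappa$ we may assume that this subgroup is $G$. So we can normalise by $(\rho(g)\phi_0)(1)=1$, and we obtain a continuous projective action of $G$ on $W$. The resulting central extension of $G$ is $p$-adic analytic, and its Lie algebra splits by Levi's theorem. After shrinking $G$, we find that $W$ is a compact $\cO_K[[G]]$-module lifting the natural action on $W_\kappa$.

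It remains to prove that $W$ is finitely generated over a subgroup isomorphic to $\mb Z_p^k$, for then $d(W[1/p])\leq k$. By Nakayama's lemma and the product structure, we may take $k=1$ and look for $\gamma\in G$ with $W_\kappa/(\gamma-1)W_\kappa$ finite. Let $\gamma=\exp(p^i\eta)$, with $\eta\in\cO_D$ non-zero of trace zero and $i$ large. Then $z\circ\gamma\equiv z$ modulo $z^{p^{2i}}$. Write $\phi_0\circ\gamma=c\phi_0$. The group law gives
\[
c(u)^{-2}=\beta((\gamma-1)u,u)\qquad(u\in p^{-i}\mb T).
\]
If $c^p$ were $1$ on $E[p^i]$, polarising would give $p(\gamma-\gamma^{-1})\in p^{2i}\cO_D$, which is false for large $i$. So the order of vanishing $e$ of $c-1$ satisfies $1\leq e<p^{2i-1}$. Consequently $\phi\mapsto\phi\circ\gamma-\phi$ raises the order of every non-zero section by exactly $e$. Its cokernel has dimension $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
A form of $C_k$ over $F$ splits over $\mc K_F$. A non-zero character of rank at most $2fk$ is minimal. It vanishes on an $F$-subalgebra $\mf h$ only if $\langle\mf hw,w\rangle=0$ for some non-zero vector $w$ of the standard representation over $\mc K_F$.

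The form of $C_n$ which is not of kind (C) is $\mf h=\mf{sp}_n(D)\otimes F$. Taking the trace of the hermitian form embeds it in $\mf{sp}_{fn}(D)$. Over $\mc K_{\Qp}$ it becomes the full symplectic algebra of the standard representation viewed as a $\mc K_F$-space, so there is no $w$ as above. Proposition \ref{weil} and Lemma \ref{restrict} give a module of dimension $fn$.

Finally let $\mf h$ be non-split, with $f$ even. Write it as the skew elements of an algebra $A$ with symplectic involution, and let $F'/F$ be quadratic. Then $A\otimes F'$, with the conjugate-linear extension of the involution, is the endomorphism algebra of a hermitian space $P$ of rank $2n$. Regarding $P$ as a symplectic $F$-space, we get $\mf h\subset\mf u(P)\subset\mf{sp}_{4n}(F)$. By the previous case, there is a $p$-torsion-free module $W$ for $\mf{sp}_{4n}(F)$ whose reduction $\bar W$ has dimension $2fn$.

Lemma \ref{restrict} applies to the diagonal torus $\mf t$ of $\mf u(P)$ in an orthogonal basis. Indeed $\langle\mf tw,w\rangle=0$ says that every coordinate of $w$ has norm zero, and $\mc K_{F'}$ is a field. It also applies to $\mf h$. Over $\mc K_F$, the space $P$ is the tensor product of the standard representation of $\mf h$ with a quadratic plane, whose form is a multiple of the norm of $\mc K_{F'}$. The condition $\langle\mf hw,w\rangle=0$ says that $w$, viewed as a map into this anisotropic plane, has isotropic image. So $w=0$.

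Take $H$ and $\mf m$ as in Lemma \ref{restrict} for $\mf h$. Let $T$ be a sufficiently small group with Lie algebra $\mf t$, and let $Z\subset T$ be its intersection with the centre of $U(P)$. Since $\dim T=2fn$, the finitely generated $\Zp[[T]]$-module $W$ has full support. Hence $W_Z$ has full support over $\Zp[[T/Z]]$, and $W_Z[1/p]$ is infinite dimensional. It is finitely generated over $\Qp H$. As $\mf m_T^{j+c}\bar W\subseteq\mf m_H^j\bar W$, its canonical dimension over $\Qp H$ is at most $\dim T/Z=f(2n-1)$.
\end{proof}

\section{The estimate for distribution algebras}\label{distribution}

We may assume that $G$ is compact and that $\mf g=\mc L(G)\otimes_LK$ is split. There is an $\cO_K$-Lie lattice $\mf h\subset\mf g$ such that $D(G,K)$ has a Fr\'echet-Stein presentation by crossed products of the algebras $\mc U_k=\widehat{U(p^k\mf h)}_K$ with finite groups. See \cite[\S4]{AJ}, and \cite[\S6.5]{Ar} for arbitrary $p$. A coadmissible module is thus a limit of finitely generated $\mc U_k$-modules $M_k$, with transition maps of dense image, and its dimension is $\max_k d_{\mc U_k}(M_k)$. The dimension of a $\mc U_k$-module is the Krull dimension of the reduction of a lattice \cite[\S3]{AW}.

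Theorem \ref{dist} therefore follows from the next result. Its proof adapts Joseph's counting proof of Bernstein's inequality, and changes lattice as in \cite{AJ}.

\begin{prop}
If $d_{\mc U_k}(M_k)<r$ for all $k$, then every $M_k$ is finite dimensional.
\end{prop}

\begin{proof}
Fix $k$. Choose a basis $e_1,\dots,e_m$ of $\mf g$, each member of which is conjugate to a long root vector of a simple factor. Scale it so that it spans a Lie lattice $\mf h'\subseteq p^k\mf h$. Choose $l$ with $\mf k:=p^l\mf h\subseteq p\mf h'$. Put $\mc U'=\widehat{U(\mf h')}_K$ and $N'=\mc U'\otimes_{\mc U_l}M_l$. Since $N'$ has dense image in $M_k$, it suffices to show that $N'$ is finite dimensional.

Let $N_0\subset M_l$ be a finitely generated lattice, and let $N_0'$ be the lattice that it generates in $N'$. Let $\mf m$ be the ideal $(p,\mf k)$ of $U(\mf k)$, and let $I_s$ be the annihilator of $N_0/\mf m^sN_0$. The image of $I_sN_0$ lies in $p^sN_0'$. As an $\cO_K$-module, $N_0/\mf m^sN_0$ needs $O(s^{r-1})$ generators. So its endomorphism ring, and hence $U(\mf k)/I_s$, needs $O(s^{2r-2})$ generators.

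A suitable multiple $e$ of any $e_i$ lies in a Heisenberg subalgebra of $\mf k$ with basis $x_1,\dots,x_{r-1}$, $y_1,\dots,y_{r-1},e$, where $[y_a,x_b]=\delta_{ab}e$. The coroot $h$ acts with weight $1$ on the $x_a,y_a$ and with weight $2$ on $e$. Identify the enveloping algebra of this subalgebra with $\cO_K[x,y,e]$ by writing the $x_a$ to the left of the $y_a$. Its intersection $I$ with $I_s$ is then an ideal of the polynomial ring. It is stable under $\ad x_a$, under $\ad y_a$ and under a multiple of $\ad h$. So there is a non-zero $c\in\cO_K$, independent of $s$, such that $I$ is stable under $ce^2\partial$ for each partial derivative $\partial$. By induction, $(ce^2)^{|\gamma|}\partial^\gamma I\subseteq I$ for every multi-index $\gamma$.

Put $j=\lceil s^{(4r-3)/(4r-2)}\rceil$. The number of monomials of degree at most $j$ grows like $s^{2r-3/2}$. So for large $s$, the ideal $I$ contains a polynomial $u$ of degree at most $j$ with a unit coefficient $u_\gamma$. Writing $z=(x,y,e)$, Taylor's formula reads
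\[
u_\gamma=\sum_\beta\frac{(-z)^\beta\partial^{\gamma+\beta}u}{\gamma!\,\beta!}.
\]
It follows that $j!\,c^je^{2j}\in I_s$.

The ideal $I_s$ is two-sided. Hence there is a constant $c'$ such that $p^{c'|\alpha|}e_1^{\alpha_1}\cdots e_m^{\alpha_m}\in I_s$ whenever $|\alpha|\geq2mj$. Since $j=o(s)$, we conclude that $e_1^{\alpha_1}\cdots e_m^{\alpha_m}w\to0$ in $N'$ as $|\alpha|\to\infty$, for every $w\in N_0$. These monomials form an orthonormal basis of $\mc U'$. So a finite set of generators of $N_0$ defines a compact surjection from a power of $\mc U'$ onto $N'$. By the open mapping theorem, $N'$ is finite dimensional.
\end{proof}

\end{document}
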